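\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Definite surgeries on chainmail links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which positive definite surgeries on negative alternating chainmail links are $L$-spaces, and give the corresponding result for augmented chainmail links with fractional slopes. The answer is an inequality on the planar graph, which for trees is Artin's criterion for a rational singularity. This extends theorems of Agol and of N\'emethi. The $L$-spaces obtained are also instanton $L$-spaces.
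\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an {\it $L$-space} if $\dim\HF(Y)=|H_1(Y;\Z)|$, and an {\it instanton $L$-space} if $\dim I^\#(Y)=|H_1(Y;\Z)|$. Following Gorsky and N\'emethi \cite{GN16}, a link all of whose large surgeries are $L$-spaces is called an {\it $L$-space link}. For a nontrivial $L$-space knot of genus $g$, ``large'' means exactly ``at least $2g-1$''. For links the threshold is known in few cases. Two-component links have been studied in \cite{Liu,GN18,BLiu,CZZ}, and Santoro and Zhou recently classified the $L$-space surgeries on two-bridge links \cite{SZ}. Links with graph manifold exterior can be treated by gluing along tori \cite{Ras,HRRW}. Much less is known about hyperbolic links with many components.

Agol found a large supply of such $L$-space links among Polyak's chainmail links \cite{Agol}. A planar graph $G$ determines a link $L_G$ with an unknot for each vertex and a negative clasp for each edge. Write the framing at a vertex $v$ as $\deg(v)+\nu(v)$, and let $M_G$ be the surgered manifold. Agol proved that $M_G$ is an $L$-space and an instanton $L$-space when $\nu\geq0$ and $\nu$ is somewhere positive on each component of $G$, and he extended this to augmented links \cite[Theorems 3.2 and 4.2]{Agol}. Nie observed that the proof allows fractional slopes, and showed that the fundamental groups are not left-orderable \cite{Nie}. Agol asked for a description of all the $L$-space surgeries on these links \cite[\S8, (3)]{Agol}.

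The hypothesis $\nu\geq0$ says that the linking matrix is diagonally dominant, and for trees it is known not to be sharp. In that case $-M_G$ bounds a plumbing. If the plumbing is negative definite, then N\'emethi proved that $M_G$ is an $L$-space if \cite{N05} and only if \cite{N17} the tree satisfies Artin's criterion for a rational surface singularity \cite{Artin}. His proof of the second implication cuts the manifold along tori and uses taut foliations, so it does not apply to hyperbolic manifolds.

Our main result, Theorem \ref{main}, replaces diagonal dominance by a necessary and sufficient condition, for every planar graph. For integer framings with positive definite linking matrix, it says that $M_G$ is an $L$-space if and only if
$$\sum_{v}\nu(v)\binom{z_v}{2}+\sum_{e=uv}\binom{|z_u-z_v|}{2}+\sum_{k\geq1}b_0(\{v: z_v\geq k\})\ \geq\ 1$$
for every nonzero vector $z$ of non-negative integers. Here $b_0$ counts the components of an induced subgraph. The theorem also covers augmented links and fractional slopes. Agol's theorems are the case in which no term is negative, and N\'emethi's theorem is the case of a tree. As a consequence we find exactly which orthants of slopes consist of $L$-space surgeries (Corollary \ref{orthant}). This answers Agol's question for positive definite surgeries. We do not treat other signatures, and for instanton homology we prove only that the condition is sufficient.

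The proof of sufficiency combines Agol's deletion--contraction triangle with the method of Ozsv\'ath and Szab\'o for plumbings and branched double covers \cite{OSplumbed,OSbranched}, as adapted to instantons by Alfieri, Baldwin, Dai and Sivek \cite{ABDS}. The proof of necessity uses the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, arranged on a cubical lattice as was done for trees in \cite{OSS,Zemke}. This formula has higher differentials. They can be discarded for two-component $L$-space links \cite{Liu} and for trees \cite{Zemke}, but the Floer complex of an $L$-space link is not formal in general \cite{HSZ}. We do not compute these differentials. Instead we find two homology classes which survive whatever they are.

{\bf Background:} We assume familiarity with Kirby calculus. The facts needed from Floer homology are stated in Sections \ref{sufficient} and \ref{complex}, and may be taken as black boxes. Heegaard Floer homology has coefficients in $\F=\Z/2$, and instanton homology in $\mathbb{C}$.

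\section{Chainmail links}

\subsection{Weighted graphs}

A {\it weighted graph} is a finite graph $G\subset S^2$, with multiple edges allowed but no loops, together with weights $\nu\colon V\to\Q$ on its vertices and $\omega\colon E\to\Q_{>0}$ on its edges. (The edge weight of \cite{Agol} is $\epsilon=-\omega$.)

Choose disjoint disks $D_v\subset S^2\subset S^3$ about the vertices, and orient their boundaries counterclockwise. For each edge $e=uv$ take a {\it crossing loop} $c_e$, bounding a disk perpendicular to $S^2$ which runs along $e$ and meets each of $\partial D_u$ and $\partial D_v$ once. These curves form the flat fully augmented chainmail link of $G$. Let $M_G$ be the result of surgery with slope $\nu(v)$ on each $\partial D_v$ and slope $-1/\omega(e)$ on each $c_e$. Define a symmetric matrix $\Lambda=\Lambda(G)$ by
$$y^T\Lambda y=\sum_v\nu(v)y_v^2+\sum_{e=uv}\omega(e)(y_u-y_v)^2 .$$
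It is the Schur complement of the crossing loops in the linking matrix, so $M_G$ is a rational homology sphere exactly when $\det\Lambda\neq0$. Call $G$ {\it definite} if $\Lambda$ is positive definite.

If $\omega(e)$ is an integer, then twisting along $c_e$ removes it and leaves $\omega(e)$ negative clasps. So surgeries on partially augmented and on negative alternating chainmail links are included. Call $G$ {\it integral} if $\nu$ is integer valued and $\omega\equiv1$. In this case blowing down all of the $c_e$ gives the negative alternating chainmail link $L_G=\bigcup_vL_v$, framed with linking matrix $\Lambda$.

\subsection{Rational graphs}

For $S\subset V$, let $\one_S$ be its indicator vector. Let $e(S)$ and $b_0(S)$ be the numbers of edges and of components of the subgraph induced on $S$. We call $S$ connected if $b_0(S)=1$. For $r\in\Q$ and an integer $n\geq0$, put
$$\varphi_r(n)=\sum_{i=0}^{n-1}\lfloor ir\rfloor ,$$
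which equals $r\binom n2$ when $r\in\Z$. For $z\in\Z_{\geq0}^V$, put $Z_k=\{v:z_v\geq k\}$ and
$$P_G(z)=\sum_v\varphi_{\nu(v)}(z_v)+\sum_{e=uv}\varphi_{\omega(e)}(|z_u-z_v|)+\sum_{k\geq1}b_0(Z_k).$$

\begin{definition}
A weighted graph $G$ is {\it rational} if it is definite and $P_G(z)\geq1$ for every nonzero $z\in\Z_{\geq0}^V$.
\end{definition}

The word is borrowed from singularity theory and does not refer to the weights. Since $P_G(z)$ differs from $\frac12z^T\Lambda z$ by at most an explicit multiple of $\sum z_v$, rationality is a finite check.

\begin{theorem}\label{main}
Let $G$ be a definite weighted graph. Then $M_G$ is an $L$-space if and only if $G$ is rational. In that case $M_G$ is also an instanton $L$-space.
\end{theorem}

Suppose that $\nu\geq0$, with a positive value on each component. Then $G$ is definite, every term of $P_G(z)$ is non-negative, and $b_0(Z_1)\geq1$ for $z\ne0$. This recovers \cite[Theorems 3.2 and 4.2]{Agol}. Theorem \ref{main} will follow from the next lemma together with Theorems \ref{if} and \ref{onlyif}.

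\subsection{Reduction to integral graphs}

\begin{lemma}\label{reduction}
For every weighted graph $G$ there is an integral graph $G'$ with $M_{G'}\cong M_G$, which is definite if and only if $G$ is, and rational if and only if $G$ is.
\end{lemma}

\begin{proof}
For $0<r<1$ define $r'>0$ by $1/r=1+1/r'$. We use three moves.
\begin{enumerate}[(a)]
\item If $\nu(v)=n+r$ with $n\in\Z$ and $0<r<1$, change $\nu(v)$ to $n$, and join $v$ by an edge of weight $r'$ to a new vertex $w$ of weight $1$.
\item If $\omega(e)>1$, replace $e$ by two edges of weights $1$ and $\omega(e)-1$ bounding a bigon.
\item If $e=uv$ has weight $r<1$, divide it by a new vertex $w$ of weight $0$ into edges of weights $1$ and $r'$.
\end{enumerate}
Move (a) makes the vertex weights integers. Moves (b) and (c) then run the Euclidean algorithm on each edge weight, ending at an integral graph. So it suffices to treat a single move from $G$ to $G'$.

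The manifold is unchanged. In (a), blowing down $\partial D_w$ turns the new crossing loop into a meridian of $\partial D_v$ with slope $-1/r'-1=-1/r$, and a slam dunk restores the slope $n+r$. In (b), blowing down the crossing loop of slope $-1$ gives the diagram obtained from that of $G$ by one Rolfsen twist on $c_e$. In (c), slide the loop of slope $-1/r'$ over the loop of slope $-1$, along an arc in $D_w$. It becomes $c_e$ with slope $-1/r$. The other loop now has $\partial D_w$ as a $0$-framed meridian, and these two cancel.

Move (b) changes neither $\Lambda$ nor $P_G$. In (a) and (c), $\Lambda(G)$ is the Schur complement in $\Lambda(G')$ of the positive diagonal entry at $w$, so $G$ and $G'$ are definite together. To compare $P_G$ with $P_{G'}$ we use
\begin{equation}\label{merge}
\varphi_r(n)=\min_{0\leq j\leq n}\big(\varphi_1(j)+\varphi_{r'}(n-j)\big).
\end{equation}
Indeed, for an integer $m\geq1$ the sequence $(\lfloor ir\rfloor)_{i\geq0}$ has $\lceil m/r\rceil=m+\lceil m/r'\rceil$ terms less than $m$. So it is the sorted union of the sequences $(i)_{i\geq0}$ and $(\lfloor ir'\rfloor)_{i\geq0}$, which gives \eqref{merge}.

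Extend $z\in\Z_{\geq0}^V$ by a value $t\geq0$ at $w$. No term $b_0(Z_k)$ decreases. These terms are all unchanged if $t$ lies between $0$ and $z_v$ in case (a), or between $z_u$ and $z_v$ in case (c). Moving $t$ to the nearest point of that interval does not increase either of the two terms $\varphi$ involving $t$. Hence \eqref{merge} gives $P_G(z)=\min_tP_{G'}(z,t)$. Also $P_{G'}(0,t)\geq t$. So $G$ and $G'$ are rational together.
\end{proof}

In Sections \ref{rigid}--\ref{necessary} all graphs are integral.

\section{Rationality is detected by rigid points}\label{rigid}

Let $G$ be definite, and let $d\in\Z^V$ be the diagonal of $\Lambda$. Order $\Z^V$ coordinatewise, and write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. For $a\in\Z^V$ put $a(S)=\sum_{v\in S}a_v$, and define $\chi_a\colon\Z^V\to\Z$ by
$$\chi_a(y)=\tfrac12y^T\Lambda y+(a-\tfrac12d)\cdot y .$$
Its sublevel sets are finite, and
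\begin{equation}\label{translate}
\begin{gathered}
\chi_a(y+z)-\chi_a(y)=\chi_{a+\Lambda y}(z),\qquad \chi_a(-z)=\chi_{d-a}(z),\\
\chi_a(\one_S)=a(S)-e(S).
\end{gathered}
\end{equation}
In particular $\chi_a(y\pm\one_S)-\chi_a(y)$ is additive over the components of $S$. The off-diagonal entries of $\Lambda$ are non-positive, so $\chi=\chi_a$ is {\it submodular}:
\begin{equation}\label{submodular}
\chi(y\vee y')+\chi(y\wedge y')\leq\chi(y)+\chi(y').
\end{equation}
We will also use the standard fact that a positive definite matrix with non-positive off-diagonal entries has an inverse with non-negative entries.

For $z\geq0$, the identity $\binom i2+\binom j2-ij=\binom{|i-j|}2-\min(i,j)$, applied to each edge, gives
\begin{equation}\label{levels}
\chi_a(z)-P_G(z)=\sum_{k\geq1}\big(\chi_a(\one_{Z_k})-b_0(Z_k)\big).
\end{equation}

{\bf Remark:} If $G$ is a tree and $a=\one_V$, the right side of \eqref{levels} vanishes. Then $P_G(z)=-\frac12(z\cdot z+K\cdot z)$, where the intersection form is $-\Lambda$ and $K$ is its canonical class. So for trees our definition is Artin's criterion.

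\begin{definition}
A point $y\in\Z^V$ is {\it up-rigid} for $\chi$ if $\chi(y+\one_S)>\chi(y)$ for all nonempty $S\subset V$. It is {\it down-rigid} if $\chi(y-\one_S)>\chi(y)$ for all nonempty $S\subset V$.
\end{definition}

\begin{lemma}\label{ordered}
Suppose $G$ is rational. If $p$ is up-rigid and $q$ is down-rigid for $\chi=\chi_a$, then $q\leq p$.
\end{lemma}

\begin{proof}
By additivity over components, $\chi(p+\one_S)-\chi(p)\geq b_0(S)$ for all $S$. So \eqref{translate} and \eqref{levels} give $\chi(p+z)-\chi(p)\geq P_G(z)$ for $z\geq0$. Likewise $\chi(q-z)-\chi(q)\geq P_G(z)$. Take $z=(q-p)\vee0$, so that $p+z=p\vee q$ and $q-z=p\wedge q$. Then $2P_G(z)\leq0$ by \eqref{submodular}, and hence $z=0$.
\end{proof}

The converse is the main combinatorial step. A graph with cycles has no single canonical class, so the vector $a$ has to be chosen with care.

\begin{lemma}\label{separated}
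Suppose $G$ is connected and definite but not rational. Then for some $a\in\Z^V$, the point $0$ is up-rigid for $\chi_a$, and there is a down-rigid point $q$ with $q_v\geq2$ for some $v$.
\end{lemma}

\begin{proof}
Replacing a nonzero $z\geq0$ by $z\vee\one_V$ does not increase any term of $P_G(z)$. So we may choose $z$ minimal among the vectors with $z\geq\one_V$ and $P_G(z)\leq0$. Put $B=\{v:z_v\geq2\}$ and $N=V-B$. The number $P_G(z)-1$ is a sum of contributions from the components of $B$, and one of them must be negative. By minimality, $B$ is nonempty and connected.

Let $\Lambda_N$ be the principal submatrix of $\Lambda$ on $N$, and let $x=\Lambda_N^{-1}\one_N\geq0$. Order $V$ by listing first $B$ in order of decreasing $z_v$, and then $N$ in order of decreasing $x_v$, breaking ties arbitrarily. We apply Edmonds' greedy construction \cite{Edmonds} to
$$g(S)=e(S)+b_0(S)=|S|+b_1(S),$$
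where $b_1(S)$ is the dimension of the cycle space of the induced subgraph. The cycle spaces of $S$ and $S'$ lie in that of $S\cup S'$ and intersect in that of $S\cap S'$. Thus $g(S\cup S')+g(S\cap S')\geq g(S)+g(S')$. Let $I_v$ be the initial segment ending at $v$, and set $a_v=g(I_v)-g(I_v-v)$. For $v\in S$ we have $a_v\geq g(S\cap I_v)-g((S\cap I_v)-v)$. Summing over $v\in S$ and writing $\chi=\chi_a$, we get
\begin{equation}\label{greedy}
\chi(\one_S)\geq b_0(S),\quad\text{with equality if $S$ is an initial segment.}
\end{equation}
Hence $0$ is up-rigid and $\chi(\one_B)=\chi(\one_V)=1$. By \eqref{levels}, $\chi\geq P_G$ on $\Z_{\geq0}^V$, and $\chi(z)=P_G(z)\leq0$.

\smallskip
Claim: If $y\leq\one_V$ and $y\equiv1$ on $B$, then $\chi(y)\geq1$.

\smallskip
Proof: For $t\geq0$ let $N_t=\{v\in N:x_v>t\}$, with components $C_1,\dots,C_r$. Since $B\cup N_t$ is an initial segment and $B$ is connected,
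$$\sum_i\big(\chi(\one_{B\cup C_i})-1\big)=\chi(\one_{B\cup N_t})-1=b_0(B\cup N_t)-1=\sum_i\big(b_0(B\cup C_i)-1\big).$$
By \eqref{greedy} the two sums agree term by term. So every component $C$ of every $N_t$ satisfies $\chi(\one_{B\cup C})-\chi(\one_B)\leq1$.

Consider the points $\one_B-w$ with $w\geq0$ supported in $N$. Among those minimizing $\chi$, choose a maximal one $y_0=\one_B-w$, and suppose that $w\neq0$. We have $x=\int_0^\infty\one_{N_t}\,dt$ and $x^T\Lambda_Nw=\sum w_v>0$. So $\one_C^T\Lambda w\geq1$ for some component $C$ of some $N_t$. This forces $C$ to meet the support of $w$, and it gives
$$\chi(y_0+\one_C)-\chi(y_0)=\chi(\one_{B\cup C})-\chi(\one_B)-\one_C^T\Lambda w\leq0 .$$
The point $(y_0+\one_C)\vee\one_B$ is the indicator vector of a nonempty set, so its value is at least $1=\chi(\one_B)$. By \eqref{submodular}, the value at $(y_0+\one_C)\wedge\one_B$ is at most $\chi(y_0)$. This point is larger than $y_0$, a contradiction. Hence $w=0$.

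For $y$ as in the claim, we have shown that $\chi(y\wedge\one_B)\geq\chi(\one_B)$. So $\chi(y)\geq\chi(y\vee\one_B)\geq1$ by \eqref{submodular} and \eqref{greedy}. This proves the claim.

\smallskip
Let $q$ be a minimal element of the finite nonempty set
$$\{y\in\Z^V: y\leq z,\ y|_B=z|_B,\ \chi(y)\leq0\}.$$
Then $q_v\geq2$ on $B$. Suppose that $y=q-\one_S$ has $\chi(y)\leq\chi(q)$ for some nonempty $S$. By minimality of $q$, the set $S$ meets $B$. The claim applies to $y\wedge\one_V$, so
$$P_G(y\vee\one_V)\leq\chi(y\vee\one_V)\leq\chi(y)+\chi(\one_V)-\chi(y\wedge\one_V)\leq0 .$$
But $y\vee\one_V\leq z$, with strict inequality on $S\cap B$. This contradicts the choice of $z$. So $q$ is down-rigid.
\end{proof}

\section{Rational graphs give $L$-spaces}\label{sufficient}

Let $F$ stand for either $\HF$ or $I^\#$. In the following list, all 3-manifolds are rational homology spheres, and $X$ is a cobordism from $S^3$ to $Y$ built from 2-handles.

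\begin{enumerate}[(F1)]
\item $F(Y)$ is $\Z/2$-graded with Euler characteristic $|H_1(Y)|$, and $F(S^3)$ is one-dimensional. The map of a single 2-handle cobordism is even if the cobordism is negative definite, and odd if it is positive definite.
\item For a framed knot $c\subset Y$, the 2-handle cobordisms give an exact triangle $F(Y)\to F(Y_{-1}(c))\to F(Y_0(c))\to F(Y)$.
\item To each characteristic $k\in H^2(X)$ is associated a class $F(X;k)\in F(Y)$. It vanishes for all but finitely many $k$, and is even if $X$ is negative definite. For the product cobordism it generates $F(S^3)$. For a further 2-handle cobordism $W$, the image of $F(X;k)$ under $F(W)$ is the sum of the $F(X\cup W;k')$ over the $k'$ restricting to $k$.
\item If $E$ is the exceptional class, then $F(X\#\overline{\mathbb{CP}}{}^2;k)$ is a nonzero multiple of $F(X;k|_X)$ when $k(E)=\pm1$, and is zero otherwise.
\item Let $\Sigma\subset X$ be an embedded sphere of square $-n<0$. If $|k(\Sigma)|>n$, then $F(X;k)=0$. If $k(\Sigma)=\pm n$, then $F(X;k)$ and $F(X;k\pm2PD[\Sigma])$ agree up to sign.
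\end{enumerate}

For $\HF$, (F1)--(F4) are in \cite{OSprop,OStri}, and (F5) is the adjunction relation of \cite{OSplumbed}. (To see it in the hat theory, factor through a neighborhood of $\Sigma$. The class of this disk bundle is zero if $|k(\Sigma)|>n$, and otherwise generates $\HF$ of the lens space in its spin$^c$ structure. The values $\pm n$ give the same spin$^c$ structure there.) For $I^\#$, (F1) and (F2) are \cite[Corollary 1.4, Proposition 7.1, \S7.5]{Scaduto}, (F3) and (F4) are \cite[Theorem 1.16]{BS}, and (F5) is \cite[Theorem 1.5]{ABDS}.

In the instanton case each 3-manifold carries a multicurve and each cobordism a surface, which specify bundles; see \cite[\S2]{ABDS}. We allow all multicurves. Properties (F1) and (F3)--(F5) hold for all such decorations. In (F2) the multicurve on any one of the three manifolds may be prescribed, and the triangle is exact for suitable choices of the other decorations. Every multicurve in $Y$ bounds a surface in $X$. Changing this surface changes each $F(X;k)$ by at most a sign \cite[Theorem 1.16]{BS}. We will only use the spans of these classes, so we omit decorations from the notation.

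For a definite graph $G$, let $X_G$ be the trace of surgery on $L_G$ with its orientation reversed. This is a cobordism from $S^3$ to $Y_G=-M_G$, with intersection form $-\Lambda$. Identify $H^2(X_G)$ with $\Z^V$ by evaluating on the handles. Let $\T_G\subset F(Y_G)$ be the span of the classes $F(X_G;k)$. Call $G$ {\it spanned} if $\T_G=F(Y_G)$, for every multicurve in the instanton case.

Let $G-e$ and $G/e$ denote deletion and contraction of an edge. In a contraction the two vertex weights are added and loops are erased. Let $G-v$ denote deletion of a vertex, with the remaining weights raised so that the framings are unchanged. Then $\Lambda(G-v)$ is a principal submatrix of $\Lambda(G)$, and $P_{G-v}$ is the restriction of $P_G$ to the vectors with $z_v=0$.

\begin{lemma}\label{triangle}
Let $(G',G'')$ be $(G-e,G/e)$, or else let $G'$ be $G$ with $\nu(v)$ lowered by one and let $G''=G-v$. Suppose all three graphs are definite. Then there is an exact triangle
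$$F(Y_{G''})\xrightarrow{\alpha}F(Y_G)\xrightarrow{\beta}F(Y_{G'})\xrightarrow{\gamma}F(Y_{G''})$$
in which $\alpha(\T_{G''})\subset\T_G$, $\beta(\T_G)=\T_{G'}$, and $\gamma$ is odd.
\end{lemma}

\begin{proof}
Work in the mirror of $L_G$, which is a diagram of $X_G$. In the first case let $c$ be a crossing loop next to the clasp of $e=uv$, as in \cite[\S3]{Agol}, and put $\delta=\one_u-\one_v$. In the second case let $c$ be a meridian of $L_v$, and put $\delta=\one_v$.

In both cases $X_G$ is obtained from $X_{G''}$ by attaching one 2-handle, whose belt circle is the $0$-framed curve $c$. This is clear in the second case. In the first, slide $L_u$ over $L_v$ along the planar band whose core lies in the disk bounded by $c$. Then $c$ becomes a meridian of $L_v$. The other components form the framed link of $G/e$, since the clasps coming from loops consist of nugatory crossings. So $(Y_G)_0(c)=Y_{G''}$, and in the triangle (F2) the map $\alpha$ is induced by this handle. Thus $\alpha(\T_{G''})\subset\T_G$ by (F3).

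Attaching a $(-1)$-framed handle to $X_G$ along $c$ gives $X_{G'}\#\overline{\mathbb{CP}}{}^2$, as one sees by blowing down $c$. The class of the handle $w$ of $X_G$ becomes that of the handle $w$ of $X_{G'}$ plus $\delta_wE$, for one orientation of $E$. By (F3) and (F4), $\beta(F(X_G;k))$ is a combination of $F(X_{G'};k-\delta)$ and $F(X_{G'};k+\delta)$ with both coefficients nonzero. So $\beta(\T_G)\subset\T_{G'}$. Moreover, modulo $\beta(\T_G)$, each $F(X_{G'};k')$ is a multiple of $F(X_{G'};k'+2n\delta)$ for every $n\geq0$. The latter vanishes for large $n$, so $\beta(\T_G)=\T_{G'}$.

The cobordisms inducing $\alpha$ and $\beta$ lie in negative definite manifolds. In a surgery triad of rational homology spheres exactly one of the three cobordisms is positive definite, so $\gamma$ is odd.
\end{proof}

\begin{lemma}\label{count}
If $G$ is rational, then $\dim\T_G\leq\det\Lambda$.
\end{lemma}

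\begin{proof}
The characteristic vectors are the $2a-d$ with $a\in\Z^V$. They fall into $\det\Lambda$ classes modulo $2\Lambda\Z^V$. Fix $a$, and put $\chi=\chi_a$ and $\theta(y)=F(X_G;2(a+\Lambda y)-d)$. It suffices to show that the nonzero $\theta(y)$ are all proportional.

If $S$ is connected, the class $\one_S\in H_2(X_G)$ is represented by an embedded sphere. Indeed, handle slides along a spanning tree of $S$, as in the last proof, make it the class of a handle attached along an unknot. If $n=\one_S^T\Lambda\one_S$ and $k=2(a+\Lambda y)-d$, then $\chi(y\pm\one_S)-\chi(y)=\frac12(n\pm k\cdot\one_S)$. Suppose $\theta(y)\neq0$. Then (F5) gives
\begin{equation}\label{localmin}
\chi(y\pm\one_S)\geq\chi(y),
\end{equation}
and when equality holds, $\theta(y\pm\one_S)$ agrees with $\theta(y)$ up to sign. By additivity, \eqref{localmin} holds for all $S$, and equality for $S$ implies equality for each of its components.

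The level sets of $\chi$ are finite. So from any $y$ with $\theta(y)\neq0$ we can walk upward, by steps $\one_S$ which preserve $\chi$ and $\pm\theta$, until we reach an up-rigid point. In the same way we can walk downward to a down-rigid point.

It remains to show that there is at most one up-rigid point with $\theta\neq0$. Let $p$ and $p'$ be two of them, and walk down from $p'$ to a down-rigid point $q$. By Lemma \ref{ordered}, $q\leq p$. Now retrace the walk. Suppose that $y\leq p$ is on it, and let $y'=y+\one_S$ be the next point. Since $y'\wedge p\in y+\{0,1\}^V$, \eqref{localmin} gives $\chi(y'\wedge p)\geq\chi(y)=\chi(y')$. So $\chi(y'\vee p)\leq\chi(p)$ by \eqref{submodular}. As $y'\vee p\in p+\{0,1\}^V$ and $p$ is up-rigid, $y'\leq p$. By induction $p'\leq p$, and by symmetry $p'=p$.
\end{proof}

\begin{theorem}\label{if}
If $G$ is rational, then $M_G$ is an $L$-space and an instanton $L$-space.
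\end{theorem}

\begin{proof}
The dimension of $F$ does not depend on orientation. By (F1) and Lemma \ref{count}, it is enough to show that $G$ is spanned.

First suppose that $\nu\geq1$ everywhere, and induct on $|E|$ and then on $\sum\nu(v)$. If there are no edges and $\nu\equiv1$, then $X_G$ is a blow-up of a product, and $G$ is spanned by (F4). Otherwise apply Lemma \ref{triangle} to an edge if there is one, and to a vertex of weight at least $2$ if not. Both $G'$ and $G''$ are spanned by induction. So $\T_G$ contains the kernel of $\beta$ and maps onto $F(Y_{G'})$. Hence $G$ is spanned.

In general, induct on $|V|$ and then on $\sum\max(0,1-\nu(v))$. Suppose $\nu(v)\leq0$, and let $G^+$ be $G$ with $\nu(v)$ raised by one. Both $G^+$ and $G-v$ are rational, so they are spanned by induction. In particular $F(Y_{G-v})$ is even. In the triangle
$$F(Y_{G-v})\xrightarrow{\alpha}F(Y_{G^+})\xrightarrow{\beta}F(Y_G)\xrightarrow{\gamma}F(Y_{G-v}),$$
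the odd map $\gamma$ therefore vanishes on $F_{\rm even}(Y_G)$. So $F_{\rm even}(Y_G)$ lies in the image of $\beta$, which is $\T_G$. Now Lemma \ref{count} and (F1) give
$$\dim F_{\rm even}(Y_G)\leq\det\Lambda=\dim F_{\rm even}(Y_G)-\dim F_{\rm odd}(Y_G).$$
Thus the odd part vanishes, and $G$ is spanned.
\end{proof}

\section{The surgery complex of an alternating chainmail link}\label{complex}

We recall some facts from \cite[\S3]{BG}. Let $L$ be an oriented $L$-space link with components indexed by $V$, and put $\ell_v=\frac12\operatorname{lk}(L_v,L-L_v)$. For $a\in\Z^V$, let $A_L(a)$ be the subcomplex of $CF^-(S^3)$ in Alexander filtration at most $a+\ell$. It is a free module over $\F[U_v:v\in V]$, and $U_vA_L(a)\subset A_L(a-\one_v)\subset A_L(a)$. Its homology is $\F[U]$, with each $U_v$ acting as $U$, and inclusions are injective on homology. Write $-2J_L(a)$ for the degree of the generator.

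The function $J_L$ is non-negative and non-increasing. It equals $J_{L_S}(a|_S)$ when the coordinates outside $S$ are large, where $L_S$ is the sublink indexed by $S$. For an unlink it is $\sum_v\max(0,-a_v)$. It has the symmetry \cite[Lemma 5.5]{Liu}
$$J_L(-a-2\ell)=J_L(a)+\textstyle\sum_v(a_v+\ell_v).$$
Finally, suppose $L'$ is obtained from $L$ by changing a negative crossing between distinct components $L_u$ and $L_v$ to a positive one. Then Borodzik and Gorsky prove that $J_L(a)\leq J_{L'}(a-\one_u)$ and $J_L(a)\leq J_{L'}(a-\one_v)$ \cite[\S1.1 and \S6]{BG}.

These facts apply to $L_G$ and its sublinks, which are $L$-space links by \cite{Agol} or Theorem \ref{if}.

\begin{lemma}\label{Jfunction}
$J_{L_G}(a)=\max_{S\subset V}\big(e(S)-a(S)\big)$.
\end{lemma}

\begin{proof}
Put $f(S)=e(S)-a(S)$ and $h=\max f$. The symmetry, applied to the sublink $L_S$, gives $J_{L_G}(a)\geq J_{L_S}(a|_S)\geq f(S)$. So $J_{L_G}(a)\geq h$.

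For the other inequality we induct on $|E|$, as in the proof of Hakimi's theorem on orientations of graphs \cite{Hakimi}. It holds for an unlink. Let $e=uv$ be an edge. If $S$ contains $u$ but not $v$, and $S'$ contains $v$ but not $u$, then $f(S\cup S')+f(S\cap S')>f(S)+f(S')$. So such sets cannot both maximize $f$, and we may assume that no maximizer contains $u$ but not $v$. Passing from $(G,a)$ to $(G-e,a-\one_u)$ raises $f$ by one on the sets which contain $u$ but not $v$, and fixes it on the others. So the maximum is still $h$. The crossing change inequality and induction give $J_{L_G}(a)\leq J_{L_{G-e}}(a-\one_u)=h$.
\end{proof}

In this notation the link surgery formula \cite[Theorem 1.1]{MO} reads as follows. Complete all modules with respect to the $U_v$. Then $HF^-$ of the surgery on $L$ with linking matrix $\Lambda$ is the homology of a complex
$$\prod_{a\in\Z^V}\ \bigoplus_{I\subset V}A_{L_I}(a|_I)$$
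of modules over $\F[[U_v:v\in V]]$. (The complexes of sublinks are defined using extra basepoints, which do not change their homology.) The differential has one component from $(a,I)$ to $(a+\Lambda\one_{N'},I-N)$ for each $N'\subset N\subset I$. For $N=\emptyset$ it is the internal differential. For $N=\{v\}$ and $n\gg0$, it is one of the maps
\begin{align*}
\text{inclusion}&\colon A_{L_I}(a|_I)\to A_{L_I}(a|_I+n\one_v)&&(N'=\emptyset),\\
U_v^n&\colon A_{L_I}(a|_I)\to A_{L_I}(a|_I-n\one_v)&&(N'=\{v\}),
\end{align*}
followed by a quasi-isomorphism. The complex splits over the cosets of $\Lambda\Z^V$, which correspond to spin$^c$ structures. If $\det\Lambda\neq0$, each summand is relatively $\Z$-graded, with differential of degree $-1$ and $U_v$ of degree $-2$.

A {\it cube} is a subset $\sigma=y+[0,1]^I$ of $\mathbb{R}^V$, with $y\in\Z^V$ and $I\subset V$. Given $\chi=\chi_a$, let $m(\sigma)$ be the minimum of $\chi$ on the vertices of $\sigma$, and let $\gr(\sigma)=\dim\sigma+2m(\sigma)$.

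\begin{theorem}\label{cubical}
Let $G$ be definite and $a\in\Z^V$. The $\F$-vector space $\mathcal C$ with basis the cubes has a differential $\partial$ such that:
\begin{enumerate}[(i)]
\item $\partial\sigma$ is a sum of proper faces of $\sigma$, and $\partial$ lowers $\gr$ by one;
\item a face $\tau$ of codimension one occurs in $\partial\sigma$ if and only if $m(\tau)=m(\sigma)$;
\item $\dim H_*(\mathcal C)=\dim\HF(M_G,\mathfrak s)$ for some spin$^c$ structure $\mathfrak s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the summand of the surgery complex for the coset of $a$, and label the factor $(a+\Lambda y,I)$ by the cube $\sigma=y+[0,1]^I$. Every component of the differential goes from a cube to one of its faces. Put $b=(a+\Lambda y)|_I$ and $J=J_{L_I}$. For $v\in I$ let $\tau_0$ and $\tau_1$ be the lower and upper faces of $\sigma$ in direction $v$. For $n\gg0$, Lemma \ref{Jfunction} and \eqref{translate} give
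\begin{gather*}
J(b)=\chi(y)-m(\sigma),\qquad J(b+n\one_v)=\chi(y)-m(\tau_0),\\
J(b-n\one_v)=n+\chi(y)-m(\tau_1).
\end{gather*}
The maps from $\sigma$ to $\tau_0$ and to $\tau_1$ are nonzero on homology. By comparing degrees, the map to $\tau_i$ takes the generator to $U^{m(\tau_i)-m(\sigma)}$ times the generator. The total differential has degree $-1$, so after an overall shift the generator for each cube $\sigma$ lies in degree $\gr(\sigma)$.

Now set one of the variables $U_v$ equal to zero. It acts injectively, so the quotient is quasi-isomorphic to its mapping cone. Hence the total homology has the dimension of $\HF(M_G,\mathfrak s)$, and the factor for $\sigma$ has homology $\F$ in degree $\gr(\sigma)$. Choose a graded deformation retraction of each factor onto its homology. The filtration by dimension of cubes is finite, so the homological perturbation lemma gives a differential on the product of these homologies, with the same total homology. Its components are sums of compositions along chains of faces, and in codimension one they are the induced maps. This gives (i) and (ii). There are finitely many cubes in each degree and the homology is finite dimensional, so we may replace the product by the direct sum.
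\end{proof}

Note that $\partial$ never decreases $m$. By (i), the terms of $\partial$ which preserve $m$ are exactly those in (ii).

\section{Definite $L$-space surgeries have rational graphs}\label{necessary}

The next lemma controls the unknown terms of $\partial$. For the rank function of a matroid, the dual complex computes the Orlik--Solomon algebra; Gorsky and N\'emethi used this to control differentials in link Floer homology \cite{GN15}.

\begin{lemma}\label{polymatroid}
Let $\rho$ be a non-decreasing, submodular, integer valued function on the subsets of a finite set $V$. Let $K(\rho)$ be the complex over $\F$ with basis the subsets $T\subset V$, whose differential takes $T$ to the sum of the sets $T\cup v$ with $v\notin T$ and $\rho(T\cup v)=\rho(T)$. It is bigraded by $(|T|,\rho(T))$. Its homology vanishes in bidegree $(j,r)$ whenever $j>r-\rho(\emptyset)$.
\end{lemma}

\begin{proof}
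This is clear if $V=\emptyset$. Otherwise pick $v\in V$. If $\rho(\{v\})=\rho(\emptyset)$, then $\rho(T\cup v)=\rho(T)$ for all $T$. So $K(\rho)$ is the cone of an isomorphism, and is acyclic.

Suppose instead that $\rho(\{v\})\geq\rho(\emptyset)+1$. The sets containing $v$ span a subcomplex. It is $K(\rho')$ with $j$ shifted by one, where $\rho'(T)=\rho(T\cup v)$ for $T\subset V-v$. By induction its homology lies in bidegrees with $j-1\leq r-\rho(\{v\})\leq r-\rho(\emptyset)-1$. The quotient is the complex of the restriction of $\rho$ to $V-v$, to which induction also applies.
\end{proof}

\begin{lemma}\label{survive}
Let $\mathcal C$ be a complex satisfying (i) and (ii) of Theorem \ref{cubical}, and let $p$ be minimal among the up-rigid points of $\chi$. Then $\mathcal C$ has a cycle which is a sum of cubes contained in $\{y\leq p+\one_V\}$, one of them being $p+[0,1]^V$.
\end{lemma}

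\begin{proof}
In this proof we identify each cube with its relative interior. Let $Q$ be the subcomplex spanned by the cubes in $\{y\leq p+\one_V\}$. For $t\leq p$, let $Q(t)$ be the quotient complex of $Q$ spanned by the cubes in $\prod_v(t_v,p_v+1]$.

\smallskip
{\it Step 1: a cycle in $Q(p)$.} The cubes of $Q(p)$ are indexed by subsets $T\subset V$. The cube $\sigma_T$ has factor $\{p_v+1\}$ for $v\in T$, and factor $(p_v,p_v+1)$ otherwise. We have $m(\sigma_T)=\chi(p)+\rho(T)$, where
$$\rho(T)=\min_{S\supset T}\big(\chi(p+\one_S)-\chi(p)\big).$$
This function is non-decreasing, and it is submodular by \eqref{submodular}. Since $p$ is up-rigid, $\rho(\emptyset)=0$ and $\rho(T)\geq1$ for $T\neq\emptyset$.

Let $Q'$ be the subcomplex spanned by the $\sigma_T$ with $T\neq\emptyset$, filtered by $m$. Its associated graded complex is the part of $K(\rho)$ with $r\geq1$. Bidegree $(j,r)$ lies in degree $\gr(\sigma_\emptyset)+2r-j$. By Lemma \ref{polymatroid}, the homology of $Q'$ lies in degrees greater than $\gr(\sigma_\emptyset)$. So the cycle $\partial\sigma_\emptyset\in Q'$ is the boundary of some $c'\in Q'$ of degree $\gr(\sigma_\emptyset)$. Then $\sigma_\emptyset+c'$ is a cycle in $Q(p)$.

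\smallskip
{\it Step 2: the projection $Q(t)\to Q(p)$ is a quasi-isomorphism for every $t\leq p$.} Suppose $t\neq p$. Then $t$ is not up-rigid, so the minimum of $\chi$ on $t+\{0,1\}^V$ is attained at some $t'\neq t$. By \eqref{submodular},
\begin{equation}\label{retract}
\chi(y\vee t')\leq\chi(y)\quad\text{for all }y\geq t,
\end{equation}
because $y\wedge t'\in t+\{0,1\}^V$. Take $y=p$. Since $p\vee t'\in p+\{0,1\}^V$ and $p$ is up-rigid, we get $t'\leq p$. By induction on $\sum(p_v-t_v)$, it suffices to show that the kernel of $Q(t)\to Q(t')$ is acyclic.

For a cube in this kernel, let $R$ be the set of $v$ for which $t'_v=t_v+1$ and the $v$-th factor is $(t_v,t'_v)$ or $\{t'_v\}$. This set is nonempty. Let $\tau$ be the product of the other factors. Passing to a face within the kernel either preserves the pair $(R,\tau)$ or lowers $\dim\tau$. So if we filter by $\dim\tau$, the associated graded complex splits into one summand for each pair $(R,\tau)$. This summand is spanned by the $2^{|R|}$ cubes in $\prod_{v\in R}(t_v,t'_v]\times\tau$.

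If $y$ is a vertex of the largest of these cubes, then $y\vee t'$ is a vertex of the smallest. By \eqref{retract}, $m$ takes the same value on all of them. So the differential on the summand is given by (ii). It is a tensor product of $|R|\geq1$ copies of the acyclic complex $\F\xrightarrow{\cong}\F$, which completes Step 2.

\smallskip
Only finitely many cubes have degree at most $\gr(\sigma_\emptyset)$. So if every coordinate of $t$ is very negative, $Q\to Q(t)$ is an isomorphism in these degrees. By Step 2, some cycle of $Q$ projects to a cycle of $Q(p)$ homologous to $\sigma_\emptyset+c'$. A cube of top dimension never occurs in a boundary, so this cycle contains $\sigma_\emptyset$.
\end{proof}

\begin{theorem}\label{onlyif}
If $G$ is definite and not rational, then $M_G$ is not an $L$-space.
\end{theorem}

\begin{proof}
The function $P_G$ is additive over the components of $G$, and $M_G$ is the connected sum of the corresponding manifolds. So we may assume that $G$ is connected. Take $a$ as in Lemma \ref{separated}, and let $\mathcal C$ be the complex of Theorem \ref{cubical}.

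An up-rigid point $y$ satisfies $a+\Lambda y\geq\one_V$. Since $\Lambda^{-1}$ has non-negative entries, the up-rigid points are bounded below. Likewise the down-rigid points are bounded above. So Lemma \ref{separated} gives a minimal up-rigid point $p\leq0$, and a maximal down-rigid point $q$ with $q_v\geq2$ for some $v$.

Lemma \ref{survive} gives a cycle $c_p$ in $\{y\leq p+\one_V\}$ which contains the cube $p+[0,1]^V$. The reflection $y\mapsto-y$ takes $\mathcal C$ to a complex satisfying (i) and (ii) for $\chi_{d-a}$, and takes $q$ to a minimal up-rigid point. So the same lemma gives a cycle $c_q$ which contains the cube $q-[0,1]^V$. This cube does not occur in $c_p$, because $q_v>p_v+1$.

The coefficient of a cube of top dimension depends only on the homology class of a cycle. Hence $[c_p]$ and $[c_q]$ are linearly independent, and $\dim\HF(M_G,\mathfrak s)\geq2$ for some $\mathfrak s$. Every spin$^c$ structure contributes at least one to $\dim\HF(M_G)$, so $M_G$ is not an $L$-space.
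\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Orthants of $L$-space surgeries}

The definition of an $L$-space link asks for an orthant of $L$-space surgeries. For negative alternating chainmail links, we can now list all such orthants in $\Q^V$. No definiteness is assumed in the next statement.

\begin{cor}\label{orthant}
For any weighted graph $(G,\nu,\omega)$, the following are equivalent:
\begin{enumerate}
\item $(G,\nu,\omega)$ is rational;
\item $M_{(G,\nu',\omega')}$ is an $L$-space for all weights $\nu'\geq\nu$ and $\omega'\geq\omega$ in $\Q$;
\item $M_{(G,\nu',\omega)}$ is an $L$-space for all weights $\nu'\geq\nu$ in $\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Both $y^T\Lambda y$ and $P_G(z)$ are non-decreasing in the weights. So (1) implies (2) by Theorem \ref{main}, and clearly (2) implies (3).

Assume (3). By Theorem \ref{main} we need only show that $G$ is definite. If it is not, raise the vertex weights one at a time until it becomes definite, and let $v$ be the last vertex raised. During this last step the principal submatrix omitting $v$ is positive definite. So $\det\Lambda$ is an increasing affine function of the weight of $v$, non-positive at the start and positive at the end. It vanishes at some weight in $\Q$. That surgery is not a rational homology sphere, contrary to (3).
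\end{proof}

{\bf Remark:} Rationality passes from an integral graph $G$ to $G-v$. So if a positive definite integer surgery on $L_G$ is an $L$-space, then so is the induced surgery on every sublink.

We finish with two cases in which the criterion can be read off from the graph. The second gives $L$-space surgeries which violate Agol's hypothesis at arbitrarily many vertices, of arbitrarily large degree.

\begin{cor}
Let $G$ be a connected integral graph.
\begin{enumerate}[(a)]
\item If $G$ is definite and $\sum_{v\in S}\nu(v)\leq-2$ for some connected $S\subset V$, then $M_G$ is not an $L$-space.
\item Let $B$ be a nonempty set of pairwise non-adjacent vertices, each of degree at least $3$ and weight $-1$. Suppose that for each $u\notin B$, the weight $\nu(u)$ is at least the number of edges from $u$ to $B$. Then $M_G$ is an $L$-space and an instanton $L$-space.
\end{enumerate}
\end{cor}

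\begin{proof}
For (a), note that $P_G(\one_V+\one_S)=2+\sum_{v\in S}\nu(v)$.

For (b), assign one unit of $\nu(u)$ to each edge from $u$ to $B$. Since $(y_v-y_u)^2+y_u^2\geq y_v^2/2$, we get $y^T\Lambda y\geq\frac12\sum_{v\in B}y_v^2$. If $y^T\Lambda y=0$, then $y$ vanishes on $B$. All terms of $y^T\Lambda y$ are then non-negative, so $y$ is constant and hence zero. Thus $G$ is definite.

Let $z\geq0$ be nonzero, let $v\in B$, and put $k=z_v$. Choose two edges $vu_1$ and $vu_2$, where $z_{u_1}$ is largest among the neighbors of $v$, and put $j_i=\min(z_{u_i},k)$. Charge to $v$ the following parts of $P_G(z)$: its own term $-\binom k2$, the terms of the two edges, the two terms $\binom{z_{u_i}}2$ assigned to those edges, and the $k-j_1$ occurrences of $\{v\}$ as a component of a level set. Since $\binom{k-j}2+\binom j2=\binom k2-j(k-j)$, the total charge is at least
$$\binom k2-(j_1-1)(k-j_1)-j_2(k-j_2)\ \geq\ \binom k2-\Big\lfloor\frac{(k-1)^2}4\Big\rfloor-\Big\lfloor\frac{k^2}4\Big\rfloor=0 .$$
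Nothing is charged twice, and all uncharged terms are non-negative. If $z$ is nonzero at a vertex outside $B$, then the component of $Z_1$ containing that vertex is uncharged and contributes $1$. Otherwise $j_1=j_2=0$ for every $v\in B$, and the charge to $v$ is at least $z_v$. In both cases $P_G(z)\geq1$, so $G$ is rational.
\end{proof}

\section{Conclusion}

The following problems are left open.

\begin{enumerate}
\item Which surgeries on $L_G$ are $L$-spaces when $\Lambda$ is not positive definite? Lemma \ref{Jfunction} still holds, but the sublevel sets of $\chi$ need not be finite.

\item If $G$ is definite and $M_G$ is an instanton $L$-space, must $G$ be rational?

\item Verify the $L$-space conjecture for definite graphs. It predicts that $\pi_1(M_G)$ is not left-orderable when $G$ is rational, which is Nie's theorem when $\nu\geq0$. For irreducible $M_G$, it also predicts that a nonzero vector with $P_G(z)\leq0$ forces a taut foliation. Can the foliation be built from $z$?

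\item For definite $G$, can the terms of codimension greater than one in Theorem \ref{cubical} be discarded without changing the homology?

\item Laufer's algorithm \cite{Laufer} tests a tree for rationality along a single sequence of vectors. Is there such an algorithm for all planar graphs?
\end{enumerate}

\end{document}
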